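\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bd}{\partial}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
It is not known whether every closed hyperbolic $3$--manifold supports a tight contact structure. We show that the double branched cover of a highly twisted link supports one for at least one orientation, whatever the signs of the twists. This follows from a theorem on long Dehn fillings of an arbitrary cusped hyperbolic manifold, which reduces the existence problem in bounded volume, up to finitely many manifolds, to one type of twisting family.
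\end{abstract}

\title[Tight Contact Structures and Highly Twisted Links]{Tight Contact Structures on Long Dehn Fillings and \\ Double Covers of Highly Twisted Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The existence problem for tight contact structures on closed irreducible $3$--manifolds has been solved outside of one class. Tight structures exist when $b_1>0$ \cite{Gabai, ET} and when there is an incompressible torus \cite{Colin, HKM:convex}. A Seifert fibered space supports one for at least one orientation \cite{Gompf}, and the oriented exceptions are known \cite{EH:nonexistence, LS}. What remains is the class of hyperbolic rational homology spheres, see \cite[Problem~2.3]{CH}.

Most results in this class concern Dehn filling. Taut foliations have been built for slopes near the boundary slope of a fiber or a Seifert surface \cite{Roberts, LR}, and Massoni and Zung \cite{MZ} study the multislopes of foliations transverse to a fixed flow. There are classifications for many surgeries on the figure-eight knot \cite{CM} and on the Whitehead link \cite{MN}. Li, Wan, and Zhou \cite{LWZ} showed that every negative surgery on a knot in $S^3$ supports a tight contact structure.

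In this paper, we fill any number of cusps at once, with no condition on signs. Our main application is to the double cover $\Sigma(L)$ of $S^3$ branched along a link $L$.

\begin{thm} \label{twisted}
For every $t$ there is a constant $C(t)$ with the following property. If $L$ has a connected, prime, twist-reduced diagram with $t$ twist regions, each having at least $C(t)$ crossings, then $\Sigma(L)$ supports a tight contact structure for at least one orientation.
\end{thm}

The handedness of each twist region is arbitrary, so $L$ need not be alternating or quasipositive.

Before stating the general result, we need some terminology. Call a closed $3$--manifold \emph{barren} if it supports no tight contact structure for either orientation. Let $M$ be a compact oriented manifold with hyperbolic interior and boundary tori $T_1,\ldots,T_k$. A \emph{real multislope} $\rho$ is a choice of a line $\rho_i\subset H_1(T_i;\R)$ for each $i$. Let
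\[ V(\rho)=\{\alpha\in H_2(M,\bd M;\R) : \bd_i\alpha\in\rho_i \text{ for all } i\}. \]
The \emph{support} of $\alpha$ is the set of $i$ with $\bd_i\alpha\neq0$, and a \emph{circuit} is an element of $V(\rho)$ with minimal non-empty support. A circuit is \emph{spherical} if the $\rho_i$ on its support are rational, and filling just those slopes gives a manifold containing a $2$--sphere whose algebraic intersection with some core is non-zero.

\begin{thm} \label{long}
Let $r(n)$ be a sequence of multislopes such that the length of each $r_i(n)$ tends to infinity and every $M(r(n))$ is barren. Pass to a subsequence on which each $r_i(n)$ converges to a real slope $\rho_i$, either from above or from below. Then:
\begin{itemize}
\item each $\rho_i$ is rational, and the distances $\Delta(r_i(n),\rho_i)$ are bounded;
\item $V(\rho)$ contains two non-spherical circuits, one supported where the convergence is from above, and one supported where it is from below.
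\end{itemize}
\end{thm}

Taking $\rho$ to consist of the meridians of a link gives the following.

\begin{cor}
Let $L$ be a hyperbolic link in a closed oriented $3$--manifold $Z$. Every surgery on $L$ whose coefficients have one sign and sufficiently large absolute values supports a tight contact structure for at least one orientation. The signs may be arbitrary if $b_1(Z)\leq1$, or if every circuit is spherical.
\end{cor}

\begin{remark}
By the J\o rgensen--Thurston theorem \cite{Thurston}, an infinite set of barren hyperbolic manifolds of bounded volume would contain a sequence as in Theorem~\ref{long}. We do not prove that there is no such sequence. We also do not control the orientation, and $C(t)$ is not effective.
\end{remark}

The proof has two halves. If the cusps filled from above interact homologically with those filled from below, we perturb a taut foliation, and prove tightness by shearing the foliation at randomly chosen places in a finite cover. If they do not, we use Heegaard Floer homology. A barren filling forces the rank of $\HF$, as a function of the slope, to have a corner, and spheres prevent corners from occurring at long slopes. This leaves the following case.

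\begin{question}
Can a sequence as in Theorem~\ref{long} exist when there are non-spherical circuits on both sides?
\end{question}

\subsection{Organization of Paper}
Section~\ref{sec:background} collects background material. In Section~\ref{sec:knots}, we find restrictions on the knots in a barren manifold. We prove Theorem~\ref{long} in Section~\ref{sec:long}, and deduce Theorem~\ref{twisted} in Section~\ref{sec:twisted}.

\section{Background} \label{sec:background}

We assume familiarity with sutured manifolds \cite{Gabai}, convex surfaces \cite{Honda}, and Heegaard Floer homology, which we take over $\F=\Z/2$. We write $x$ for the Thurston norm.

\subsection{Foliations and contact structures}
Foliations are co-oriented and transverse to the boundary, with smooth leaves and a continuous tangent plane field. The closed case of the next theorem is due to Eliashberg--Thurston \cite{ET}, Bowden \cite{Bowden}, and Kazez--Roberts \cite{KR}.

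\begin{thm}[{Massoni--Zung \cite[Theorem~A(1)]{MZ}}] \label{approx}
On a compact oriented $3$--manifold with non-empty toroidal boundary, other than $S^1\times D^2$ and $T^2\times I$, every foliation is a $C^0$--limit of positive contact structures, and also of negative ones.
\end{thm}

\begin{thm}[{\cite[Section~3.2]{ET}}] \label{dominate}
If a closed $2$--form on a closed $3$--manifold $Y$ is positive on both a positive and a negative contact structure, then $Y\times[-1,1]$ weakly fills the pair, and both are tight.
\end{thm}

The following extension lemma is standard.

\begin{lem} \label{extend}
Suppose that a collar of a boundary torus is fibered by circles of slope $\infty$, and extend this to a Seifert fibration of the filling torus of slope $r\neq\infty$. Let $\xi$ be a contact structure transverse to the circles, whose characteristic foliation has slope (rotation number) $s\neq r$. There is a sign $\epsilon$, depending only on orientation conventions, such that $\xi$ extends over the filling, transversely to the fibers, if $\xi$ has the sign of $\epsilon(r-s)$.
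\end{lem}
\begin{proof}
Since $s\neq r$, there is a foliation by circles of slope $r$ transverse to both the fibers and the characteristic foliation. Make it linear by a fiber-preserving isotopy. As we move outwards, contact planes of one sign turn towards it. Let them turn until they are linear with slope almost $r$, and close up with a standard neighborhood of a transverse knot.
\end{proof}

\subsection{Knot Floer homology} \label{sec:hfk}
Let $K$ be a knot in a rational homology sphere $Y$, with meridian $\mu$, and assume that its exterior $N$ is irreducible and not a solid torus. Let $F$ be a minimal genus rational Seifert surface. For a slope $\alpha$, put $f(\alpha)=\dim\HF(N(\alpha))$.

The group $\widehat{HFK}(Y,K)$ has one summand $C=\bigoplus_sC_s$ for each Spin$^c$ structure on $Y$, where the Alexander grading $s$ runs over a coset of $\Z$. By \cite{Ni}, the extreme gradings of $\widehat{HFK}(Y,K)$ differ by
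\begin{equation} \label{width}
1+x(F)/|\mu\cdot\bd F|.
\end{equation}
A reduced model of the knot complex gives two differentials on $C$: the vertical one $\bd_v$, which lowers $s$, and the horizontal one $\bd_h$, which raises $s$. Let $\Phi$ and $\Psi$ be their respective parts of length one. The relation $\bd^2=0$ in the full complex gives $\Phi\Psi=\Psi\Phi$.

Let $A_s$ be $C$ with the sum of the differentials of $(C_{\leq s},\bd_v)$ and $(C_{\geq s},\bd_h)$. Let $A'_s$ be $C$ with the sum of those of $(C/C_{<s},\bd_v)$ and $(C/C_{>s},\bd_h)$. These compute large positive and negative surgeries \cite{OS:rational}. Summing over Spin$^c$ structures, we get, for a framing $\ell$ and $m\gg0$,
\begin{multline} \label{large}
f(\ell+m\mu)+f(\ell-m\mu)-2mf(\mu)\\
=\sum_C\sum_s\big(\dim H(A_s)+\dim H(A'_s)-\dim H(C,\bd_v)-\dim H(C,\bd_h)\big).
\end{multline}

\begin{thm}[Hanselman--Rasmussen--Watson \cite{HRW}] \label{seminorm}
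Away from the rational longitude, $f$ is the restriction of a seminorm on $H_1(\bd N;\R)$.
\end{thm}

Indeed, their pairing theorem gives $f(\alpha)=\sum|\alpha\cdot w_j|$, where the $w_j$ are the segments of the immersed curve of $N$ after it is pulled tight.

\subsection{Bordered invariants} \label{sec:bordered}
Let $\cA$ be the torus algebra of \cite{LOT}, with idempotents $\iota_0,\iota_1$. We call its chords $\sigma_1,\sigma_2,\sigma_3$, so that $\sigma_2\sigma_1=\sigma_3\sigma_2=0$. Parametrize each $T_i$, leaving one sutured disc. A nice diagram then gives a finite-dimensional differential module $X$ over $\cA^{\otimes k}$ \cite{Zarev:bordered}. If $L_i$ is the type D structure of the solid torus with meridian $r_i$, the pairing theorem gives
\[ \dim H\big(X\boxtimes(L_1\otimes\cdots\otimes L_k)\big)=2^{k-1}\dim\HF(M(r)). \]
If we replace some $L_i$ by an idempotent, we get instead the sutured Floer homology of the manifold in which $T_i$ is left unfilled and has two sutures \cite{Zarev:join}. The chords have degrees in $H_1(T_i)$, the module $X$ is relatively graded by $H_1(M)$, and $L_i$ is relatively graded by $H_1(T_i)$ modulo the meridian.

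\section{Knots in Barren Manifolds} \label{sec:knots}

In this section, we keep the notation of Section~\ref{sec:hfk} and prove the following.

\begin{prop} \label{criterion}
Suppose that $Y$ is barren. Then:
\begin{enumerate}
\item $x(F)\geq|\mu\cdot\bd F|$;
\item the seminorm of Theorem~\ref{seminorm} is not linear near $\mu$.
\end{enumerate}
\end{prop}

For fibered knots, the comparison of the two orientations goes back to Conway \cite{Conway}, and the algebra below is close to that of Baldwin and Vela-Vick \cite{BVV}. Li, Wan, and Zhou \cite{LWZ} treat arbitrary knots in $S^3$. We begin with a pair of dual contact classes. Give $N$ two meridional sutures.

\begin{lem} \label{dual}
There are contact structures on $N$ and on $-N$, with meridional dividing curves, for which $F$ is convex with boundary-parallel dividing set, and whose contact classes $c^+\in\widehat{HFK}(Y,K)^*$ and $c^-\in\widehat{HFK}(Y,K)$ satisfy $c^+(c^-)=1$. Both classes lie in an extreme Alexander grading.
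\end{lem}
\begin{proof}
Choose a well-groomed sutured hierarchy that starts with $F$ and ends in a product \cite{Gabai}. For either orientation, we glue the tight structure on the product back up along boundary-parallel dividing sets \cite{HKM:convex}. On the product, both Floer groups are $\F$ and both contact classes are non-zero. The gluing maps preserve contact classes \cite[Theorem~1.3]{HKM:tqft}, so it is enough to see that the two gluing maps for a decomposition $N_j\rightsquigarrow N_{j+1}$ along a surface $S$ preserve the duality pairing.

By Leigon and Salmoiraghi \cite{LeSa}, these maps agree with the gluing maps of \cite{Zarev:join}. The bordered algebra of $S$ splits according to the number of strands, and the complex of $N_j$ splits with it. The boundary-parallel dividing set corresponds to an extreme summand of the algebra, which is $\F$. The corresponding summand of the complex is the complex of $N_{j+1}$; this is the proof in \cite{Zarev:bordered} of Juh\'asz's decomposition theorem \cite{Juhasz}. The gluing map is the inclusion $y\mapsto y\boxtimes w$ of this summand, where $w$ generates the one-dimensional extreme summand of the invariant of the slab $S\times I$. Reversing the orientation dualizes each of these complexes, so the other gluing map is $y^*\mapsto y^*\boxtimes w^*$. Hence the pairing is preserved. For $S=F$, the summand is an extreme Alexander grading.
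\end{proof}

\begin{lem} \label{arrows}
If $Y$ is barren, then either $\Phi\Psi\neq0$, or the spectral sequence of $\bd_v$ or $\bd_h$ has a non-zero differential of length at least two.
\end{lem}
\begin{proof}
Take either contact structure from Lemma~\ref{dual}. A boundary-parallel dividing arc on $F$ gives a bypass \cite{Honda}, which we use to thicken the neighborhood of $K$, as in \cite{EH:knots, CM}. This writes $N$ as the union of a basic slice and the complement of a Legendrian representative of $K$ in some contact structure on $Y$. By Stipsicz and V\'ertesi \cite{SV}, the class $c^\pm$ is the invariant $\widehat{\mathfrak L}$ of this Legendrian knot, suitably oriented. That is, it is the leading term of a filtered cycle representing the contact class of the closed manifold \cite{LOSS}. (These constructions apply unchanged to rationally null-homologous knots.) As $Y$ is barren, that cycle is a boundary.

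Orient $K$ so that $c^\pm$ lie in the top grading $g$. A boundary for $\bd_v$ has no term in $C_g$, so $c^-$ must lie in the image of $\bd_h$. Dually, $c^+$ lies in the image of $\bd_v^*$, and so vanishes on $\ker\bd_v$. Suppose that there are no longer differentials. Then $c^-=\Psi y$ for some $y$. If $\Phi c^-$ were zero, we could add terms of lower grading to $c^-$ to get a cycle for $\bd_v$, contradicting $c^+(c^-)=1$. Hence $\Phi\Psi y\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
If $\Phi\Psi y=\Psi\Phi y\neq0$, then $\Phi y$ and $\Psi y$ are both non-zero. So in either case of Lemma~\ref{arrows}, the quantity \eqref{width} is at least $2$. This is (1).

For (2), the ranks of $\bd_v$ on $C_{\leq s}$ and on $C/C_{<s}$ add up to at most $\rk\bd_v$. Equality holds for all $s$ only if the spectral sequence has no differential of length at least two. The same is true of $\bd_h$. By subadditivity of rank, every term on the right of \eqref{large} is non-negative.

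If the seminorm is linear near $\mu$, then all of these terms vanish. Thus there are no longer differentials, and the image of the differential of $A_s$ is all of $\bd_v(C_{\leq s})\oplus\bd_h(C_{\geq s})$. Given $y\in C_s$, choose an element of $A_s$ with differential $(\bd_vy,0)$, and let $y'$ be its component in $C_s$. Then $\Phi y'=\Phi y$ and $\Psi y'=0$, so $\Psi\Phi y=\Phi\Psi y'=0$. This contradicts Lemma~\ref{arrows}.
\end{proof}

\section{Long Dehn Fillings} \label{sec:long}

In this section, we prove Theorem~\ref{long}. We first state the ingredients and combine them, and then prove them in turn.

\subsection{The two cases}
Write $Y_n=M(r(n))$; we often drop $n$ from the notation. For large $n$, filling any subset of the slopes $r_i(n)$ gives a hyperbolic manifold \cite{Thurston}. Since $Y_n$ is barren, it is a rational homology sphere. In particular, $H_2(M,\bd M;\R)$ injects into $H_1(\bd M;\R)$, with Lagrangian image.

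Choose oriented bases $(\zeta_i,\eta_i)$ of the groups $H_1(T_i)$, with $\eta_i=r_i(n_0)$ for one large $n_0$, and give $\zeta_i+s\eta_i$ the slope $s$. Then each $\rho_i$ is finite, and the Lagrangian is a graph
\[ \Big\{\sum_i v_i\zeta_i+(Bv)_i\eta_i : v\in\R^k\Big\}, \]
where $B$ is a symmetric rational matrix. Put
\[ A=\diag(\rho)-B,\qquad D=\diag(r-\rho),\qquad V=V(\rho)=\ker A. \]
The meridian of the $i$-th filling is $\mu_i=q_i(\zeta_i+r_i\eta_i)$, with $q_i\to\infty$. Let $Q_+$ (respectively, $Q_-$) be the set of $i$ such that $\rho_i$ is rational and $r_i>\rho_i$ (respectively, $r_i<\rho_i$). Let $V_\pm$ consist of the elements of $V$ supported in $Q_\pm$. We call the sequence \emph{split} if $V=V_+\oplus V_-$.

\begin{lem} \label{coupled}
Suppose that the sequence is not split. After passing to a subsequence, and possibly reversing the orientation of $M$, there are rational multislopes $s(n)\to\rho$ such that
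\begin{equation} \label{between}
V(s(n))\neq0,\qquad s_i(n)<r_i(n)\text{ for all } i,\qquad \rho_i<s_i(n)\text{ for } i\in Q_+.
\end{equation}
\end{lem}

\begin{prop} \label{shear}
If there are rational multislopes $s(n)\to\rho$ satisfying \eqref{between}, then some $Y_n$ is not barren.
\end{prop}

\begin{lem} \label{split}
Suppose that the sequence is split.
\begin{enumerate}
\item Each $\rho_i$ is rational, and $\Delta(r_i,\rho_i)$ is bounded.
\item If $t_i=t_i(n)$ are real numbers and $\sum_it_i\mu_i$ is bounded in $H_1(M;\R)$, then the $t_i$ and the two sums $\sum_{i\in Q_\pm}t_i\mu_i$ are bounded.
\end{enumerate}
\end{lem}

\begin{prop} \label{spheres}
If the sequence is split, then each of $V_+$ and $V_-$ contains a non-spherical circuit.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{long}]
The sequence is split, by Lemma~\ref{coupled} and Proposition~\ref{shear}. The two conclusions are then Lemma~\ref{split}(1) and Proposition~\ref{spheres}.
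\end{proof}

\subsection{Linear algebra}

\begin{proof}[Proof of Lemma~\ref{coupled}]
Let $\nu(s)$ be the number of positive eigenvalues of $\diag(s)-B$. Choose $\varepsilon=\varepsilon(n)\to0$ larger than every $|r_i-\rho_i|$. Starting at $\rho$, lower each coordinate outside $Q_+$ by $\varepsilon$. By first-order perturbation theory, $\dim V-\dim V_+$ of the zero eigenvalues of $A$ become negative. So there is a nearby rational point $a$, satisfying the inequalities in \eqref{between}, with $\nu(a)\leq\nu(\rho)+\dim V_+$. In the same way, there is a rational point $c$ satisfying the mirrored inequalities, with $\nu(c)\geq\nu(\rho)+\dim V-\dim V_-$.

Since the sequence is not split, $\nu(a)<\nu(c)$. Reversing the orientation if necessary, we may assume that $\nu(a)\neq\nu(r)$ for infinitely many $n$. The matrix $\diag(r)-B$ is invertible, so $\nu(r')=\nu(r)$ for a rational $r'$ slightly below $r$ in every coordinate. Move from $a$ to $r'$ one coordinate at a time. The determinant vanishes somewhere along this path. It is affine with rational coefficients on each segment, so it vanishes at a rational point $s$.
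\end{proof}

The estimate in the next proof is a signed version of Stewart's bound for scaled projections \cite{Stewart}.

\begin{proof}[Proof of Lemma~\ref{split}]
We claim that $D(A+D)^{-1}$ is bounded. Let $(A+D)v=u$, and write $v=v^0+v'$ with $v^0\in V$ and $v'\perp V$. Then $|v'|=O(|Av|)=O(|u|+|Dv|)$. For $z\in V$, we have
\[ z\cdot Dv^0=z\cdot(u-Dv'). \]
If $v^0_i\neq0$, there is a circuit $z$ with $z_i\neq0$ whose non-zero entries have the same signs as those of $v^0$ \cite{Rockafellar}. This circuit lies in $V_+$ or in $V_-$, so all the terms of $z\cdot Dv^0$ have one sign. There are finitely many circuits up to scale, and hence $|Dv^0|=O(|u-Dv'|)$. As $D\to0$, we conclude that $|Dv|=O(|u|)$. The transpose $(A+D)^{-1}D$ is then bounded as well.

For (1), fix $i$ and let $v=(A+D)^{-1}e_i$. This class has slope $r_j$ on $T_j$ for $j\neq i$, and its boundary on $T_i$ has intersection number $\pm q_i$ with $\mu_i$. Proposition~\ref{criterion}(1), applied to the $i$-th core, gives $q_i=O(|v|)$. If every element of $V$ vanished on $T_i$, then $e_i=Aw$ for some $w$, and $v=w-(A+D)^{-1}Dw$ would be bounded, which is impossible. So $i\in Q_+\cup Q_-$. Moreover, $(r_i-\rho_i)v=(A+D)^{-1}De_i$ is bounded. Hence so is $q_i|r_i-\rho_i|$, which is a fixed multiple of $\Delta(r_i,\rho_i)$.

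For (2), put $v_i=q_it_i$. The hypothesis says that $(A+D)v$ is bounded, so $Dv$ and $Av$ are bounded. The first bound controls the $t_i$, since $\Delta(r_i,\rho_i)\geq1$. The second puts $v$ at bounded distance from $V_+\oplus V_-$. So if $v_\pm$ is the part of $v$ supported in $Q_\pm$, then $(A+D)v_\pm$ is bounded.
\end{proof}

\subsection{Ladders} \label{sec:ladders}
In this section and the next, we prove Proposition~\ref{shear}. Choose non-zero integral classes $\alpha_n\in V(s(n))$. After passing to a subsequence, they have a common support $I$.

Fix a triangulation of $M$ with one vertex on each boundary torus \cite{JR}, and let $G_n$ be a normal surface of least weight among the taut surfaces representing $\alpha_n$. Its boundary curves on each torus are coherently oriented. Otherwise, at least two annuli would lie between adjacent curves of opposite orientation. One of them misses the vertex, and tubing along it lowers the weight. In particular, $G_n$ meets $T_i$ only for $i\in I$.

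From now on, let $\eta_i$ be an edge of $T_i$ whose slope is not $\rho_i$. This change of basis does not affect the order of slopes near $\rho_i$. We identify $T_i$ with $\R^2/\Z^2$, with coordinates $(t,z)$ which we call \emph{time} and \emph{height}. We arrange that $\eta_i$ is vertical, and that $\bd G_n$ consists of straight lines of slope $s_i$ meeting $\eta_i$ in $N_i$ equally spaced points. Note that $N_i\to\infty$, since $s_i\to\rho_i$ and $s_i\neq\rho_i$. The lifts of these lines to $\R^2$ are \emph{strands}, and we number them upwards by the integers.

An arc in $G_n$ with ends on the edges $\eta_i$ is \emph{essential} if its lift to the universal cover $\widetilde M$ joins different boundary planes. Its \emph{length} is the number of normal discs that it crosses. A \emph{ladder} is a family of normally parallel essential arcs on consecutive sheets of $G_n$, together with the strips between them. It has a \emph{near side} and a \emph{far side}, each a segment of some $\eta_i$, and it is fibered by vertical segments crossing the sheets.

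\begin{lem} \label{ladders}
There are $R$ and $E$, independent of $n$, such that $G_n\cap\eta_i$ can be divided into at most $E$ blocks of consecutive points, each spanning the near side of a ladder of length at most $R$ whose lifts to $\widetilde M$ are embedded.
\end{lem}
\begin{proof}
We first find an essential arc of bounded length at each point of $G_n\cap\eta_i$. Suppose that this fails at points $p_n$, and lift to $\widetilde M$. A lift of $G_n$ is simply connected, and meets each boundary plane in at most one line. So there are larger and larger balls about $p_n$ in this surface that meet only the boundary line through $p_n$. This line is a uniform quasi-geodesic, as peripheral subgroups are undistorted. The frontier of the ball of half the radius contains an arc joining the two rays of the line, and a point of that arc equidistant from the rays is far from both. Hence the surfaces $G_n$ contain arbitrarily large balls disjoint from $\bd M$.

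We now use Plante's averaging argument \cite{Plante}. Number the discs of each normal type consecutively. Crossing a face changes the number by a map $j\mapsto\pm j+c$, where $c$ comes from a list of bounded length. Balls in $G_n$ therefore have polynomial growth, uniformly in $n$. So we can choose balls disjoint from $\bd M$ whose ratio of boundary length to area tends to zero. Their normalized disc counts subconverge to a non-zero solution of the matching equations. It uses only disc types that miss $\bd M$ and occur in $G_n$ for infinitely many $n$. Thus the face of the normal solution space that carries such a $G_n$ in its interior also carries a closed surface. By Tollefson and Wang \cite[Theorem~3.3]{TW}, every surface carried by that face is taut, and so non-zero in $H_2(M,\bd M;\R)$. This contradicts the injectivity of the boundary map.

Let $R$ be the resulting bound. Only boundedly many normal discs lack a parallel neighbor on one side, so only boundedly many points of $G_n\cap\eta_i$ are within distance $R$ of such a disc. End a block at each of these points. A shortest essential arc at the lowest point of a block then propagates, by normal parallelism, through the block. The lifted arcs are embedded and lie on different lifts of $G_n$, so the lifted ladder is embedded.
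\end{proof}

Let $M'$ be the result of filling $r_j$ for all $j\notin I$.

\begin{lem} \label{foliation}
For large $n$, there is a taut foliation $\cF$ of $M'$ that contains a product family of leaves around $G_n$, and is transverse to the vertical circles of $\bd M'$ and to the vertical segments of all the ladders.
\end{lem}
\begin{proof}
We first check that $G_n$ is norm-minimizing in $M'$. Filling does not increase the norm. If it lowered the norm of a fixed class supported in $I$ for infinitely many $n$, we would find essential surfaces in $M$ with $m\geq1$ boundary curves of slopes $r_j$, and with $|\chi|\leq m+O(1)$. This is impossible, since the total cusp length of the boundary is at most $6|\chi|$ \cite{Agol, Lackenby}. Apply this to one interior class of each top-dimensional face of the norm ball of the classes supported in $I$. By convexity, the norm of all these classes is preserved for large $n$.

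Cut $M'$ along $G_n$. The strips of the ladders have a neighborhood $P\times[0,1]$, fibered by vertical segments. By irreducibility, we can enlarge it by copies of $D^2\times[0,1]$ so that its frontier consists of product discs and incompressible product annuli. Its complement is a taut sutured manifold, and so has a taut foliation \cite[Lemma~3.12 and Theorem~4.2]{Gabai}. Each component of $P$ has a boundary circle that meets $\bd M'$, so the holonomy around the other circles can be prescribed freely. We can therefore extend over $P\times[0,1]$, transversely to the fibers. Now reglue, inserting a product around $G_n$. The foliation of each annulus of $\bd M'\setminus\bd G_n$ is a suspension, so we can make it transverse to the vertical circles.
\end{proof}

\subsection{Shearing in a finite cover}
Cutting a foliation along a transverse rectangle and regluing with a shear raises the boundary holonomy at one end, and lowers it at the other; compare \cite{Roberts, LR}. In a suitable cover, we can put the losses where they do no harm.

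Consider a finite cover of $Y_n$, and the induced covers $\widehat M$ and $\widehat M'$. A \emph{staircase} is a closed curve on $\bd\widehat M'$ that moves forwards in time along strands, except for \emph{jumps} up the near side of a lifted ladder, and vertical \emph{drops} at non-integer times. Each jump spans a rectangle in its ladder.

\begin{lem} \label{staircases}
For large $n$, there are a finite cover of $Y_n$ and a staircase of slope greater than $r_i$ on each torus over $T_i$, for $i\in I$, such that the rectangles are embedded and pairwise disjoint, and each meets the staircases only in its own jump.
\end{lem}
\begin{proof}
We will choose constants $\delta,d,H,K,L_0,L$ in this order, then $n$, and then the cover. We suppress the index $i$, and write $\rho=p/q$ when $\rho$ is rational. Fix $\delta>0$ smaller than $1/(8E)$ and every $1/(4q)$.

Each non-trivial element of $\pi_1(M)$ survives in $\pi_1(Y_n)$ for large $n$ \cite{Thurston}, and $\pi_1(Y_n)$ is residually finite. So we can take a regular cover in which every essential loop of $\widehat M$ is much longer than $L$, and in which the cores are unwrapped as many times as we wish.

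\smallskip
\emph{Step 1: Random targets.} On each torus, we choose a closed straight \emph{guide}. If $i\in Q_-$, the guide has slope $\rho$, and passes at time $0$ through a height $z_0$ such that $[z_0-\delta,z_0+2\delta]$ lies within the largest block. Its lifts to the plane are at least $1/q$ apart in height. Otherwise, the guide meets the lifted meridian once, and has slope between $\rho+1/(2L)$ and $\rho+1/L$. Such a curve exists when the core is unwrapped enough, and the distance between its lifts tends to infinity with $n$. In both cases, the slope of the guide is greater than $r$.

Divide the guide into periods $[t_j,t_{j+1}]$ of durations between $L$ and $2L$. For each period, choose independently a uniform $U_j\in[0,\delta]$ and a uniform integer time $\tau_j$ in its first half. Let $y_j$ be the strand which at time $t_j$ is closest to height $U_j$ above the guide. Our staircase will follow $y_{j-1}$ until time $\tau_j$, and then move to $y_j$ within time $L_0\ll L$. If $y_j\leq y_{j-1}$, it drops. Otherwise it has to climb, by at most $3N$ strands.

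The staircase stays within height $10$ of the guide. For $i\in Q_-$ and $n$ large, it stays between heights $-\delta$ and $2\delta$ relative to the guide. Thus it is embedded.

\smallskip
\emph{Step 2: Climbing.} A \emph{stage} consists of waiting until an admissible time, and then jumping. In a block of $m$ points, the jump is by $\lceil m/H\rceil$ strands, stopping early at the top of the block or at $y_j$. We define the admissible times so that $6E(H+1)$ stages of bounded duration are enough to reach $y_j$.

If $i\in Q_-$, they are the multiples of $q$. If $\rho$ is irrational, they are the integer times at which the current strand is in the lowest third of the largest block; these have bounded gaps for large $n$. In both cases, every jump but the last gains at least $N/(EH)$ strands.

If $i\in Q_+$, they are the times congruent to $\tau_j$ modulo $q$. Since $s>\rho$, a strand moves up $\eta$ by $Nq(s-\rho)\geq1$ points in time $q$. So at most $H+1$ consecutive jumps take place in one block, and $6E(H+1)$ stages would move our position on $\eta$ up by at least $4N$ points. The waiting contributes only $o(N)$ of this, so the jumps reach $y_j$.

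For a stage starting at time $t$ on strand $y$, choose greedily $K$ later admissible times at mutual distance at least $d$. We call these its \emph{candidates}. They lie within time $O(K)$ of $t$. So if every stage uses one of its candidates, we can take $L_0$ to be a fixed multiple of $K$.

\smallskip
\emph{Step 3: Available jumps.} Cover each ladder with $m$ sheets by at most $H+1$ overlapping \emph{bands} of at most $2\lceil m/H\rceil+1$ sheets, so that each jump lies in a band determined by its starting point. Call a lifted band \emph{threatened} if, for some passage of a guide within height $10$ of its far side, one of the following holds for the current period: the far side occurs within time $L_0$ of $\tau_j$, or it meets $y_{j-1}$ or $y_j$. The far side of an unthreatened band misses all the staircases.

There are boundedly many such passages, and the far side has height at most $2/H+o(1)$. So the probability of being threatened is $O(L_0/L+1/(\delta H))$. We choose $H$ and the ratio $L/L_0$ to make this at most $1/2$.

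Independently, mark each lifted ladder with probability $1/2$. Call it \emph{isolated} if it is marked and no other ladder meeting it is marked. By Lemma~\ref{ladders}, this has probability at least some fixed $\theta>0$. A candidate is \emph{available} if its ladder is isolated and its band is unthreatened. This has probability at least $\theta/2$.

The $K$ candidates of one stage are available independently. Indeed, for $d$ large their isolation depends on disjoint sets of marks. Peripheral subgroups of $\pi_1(M)$ form a malnormal family, so two boundary planes of $\widetilde M$ stay close only along a set of bounded diameter. Hence, for $d$ large, the $K$ far sides lie on different planes. If two of them involved the same period of a guide, then $\widehat M$ would contain an essential loop of length $O(L)$, which we have excluded.

\smallskip
\emph{Step 4: The local lemma.} For each possible start $(t,y)$ of a stage, consider the event that none of its candidates is available. It has probability at most $(1-\theta/2)^K$, and depends on $O(K)$ of our independent variables. It depends on $y$ only through the list of candidate bands. As $y$ runs along one lift of $\eta$, this list changes $O(K)$ times, so each lift of $\eta$ contributes $O(K)$ different events. Each variable then affects $O(LK^2)=O(K^3)$ events.

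The probabilities are thus exponentially small in $K$, while each event shares variables with $O(K^4)$ others. For $K$ large, the Lov\'asz local lemma \cite{EL} gives an outcome in which none of the events occurs. We build the staircases using only available candidates. Each ladder is used at most once, and the ladders used are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shear}]
Lift $\cF$ to $\widehat\cF$ on $\widehat M'$. Thicken the rectangles of Lemma~\ref{staircases} to disjoint flow boxes, extending slightly above and below them. In each box, shear the foliation vertically across the rectangle, so that the leaf arriving at the foot of the jump departs from its top. Linear interpolation between graphs keeps the leaves smooth and transverse to the vertical segments. Call the result $\cF'$. A boundary leaf of $\cF'$ that starts on a staircase never falls below it. So $\cF'$ has slope greater than $r_i$ on every torus over $T_i$, while $\cF$ has slope $s_i<r_i$.

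Since $\widehat\cF$ is taut, each point lies on a closed transversal. We can make this transversal vertical inside the boxes, and then it is also transverse to $\cF'$. Near the boundary, we use the vertical circles. A finite sum of forms dual to such curves is a closed $2$--form $\omega$ that is positive on both $\widehat\cF$ and $\cF'$, and near the boundary is pulled back from the base of the circle fibration. It extends over the filling tori with kernel tangent to the Seifert fibers.

By Theorem~\ref{approx}, approximate $\cF$ by a contact structure $\xi$ of sign $\epsilon$ on $M'$, and $\cF'$ by a contact structure $\xi'$ of sign $-\epsilon$ on $\widehat M'$. For close approximations, $\omega$ is positive on $\xi'$ and on the lift of $\xi$, and the strict inequalities of slopes persist. By Lemma~\ref{extend}, $\xi$ extends over $Y_n$, and $\xi'$ extends over the cover. Both are transverse to the Seifert fibers, so $\omega$ remains positive on them. By Theorem~\ref{dominate}, the lift of $\xi$ is tight, and hence so is $\xi$.
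\end{proof}

\subsection{Spherical circuits}
In this section, we prove Proposition~\ref{spheres}. Suppose that it fails. Then we can name the sets $Q_\pm$ as $I$ and $J$, so that every circuit supported in $I$ is spherical and $J\neq\varnothing$. (If one of the sets is empty, call it $I$.) By Lemma~\ref{split}, $I\cup J$ contains every index. After passing to a subsequence, $r_i(n)$ is obtained from a fixed slope by $m_i\to\infty$ Dehn twists along $\rho_i$. We now let the $m_i$ vary independently, and write $f(m_I,m_J)$ for the dimension of $\HF$ of the filling. Statements about $m_I$ refer to the values occurring in our sequence.

Parametrize $T_i$ so that the solid torus of slope $\rho_i$ has type D structure $\delta u=(\sigma_1+\sigma_3)\otimes v$. Then $\lambda_i=\deg\sigma_1-\deg\sigma_3$ is a primitive class of slope $\rho_i$. Let $P_m$ be the space of homogeneous polynomials of degree $m$ in $\F[a,b]$. The \emph{zigzag} $Z(m)$ is the type D structure with $P_{m-1}$ in idempotent $\iota_0$, with $P_m$ in idempotent $\iota_1$, and with
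\[ \delta g=\sigma_1\otimes bg+\sigma_3\otimes ag\qquad(g\in P_{m-1}). \]
The structure $L_i(m_i)$ of the filling torus is read from a straight line in the torus \cite{HRW}. It consists of $\Delta(r_i,\rho_i)$ strings of arrows $\sigma_1$ and $\sigma_3$, joined end to end in a cycle. On one side of $\rho_i$, the strings are zigzags $Z(m_i+e)$ for fixed integers $e$, and are joined by arrows $\sigma_{23}$. On the other side, they have both ends in $\iota_0$, and are joined by arrows $\sigma_{12}$. Reversing the orientation of $M$ if necessary, we assume that the first description holds on $J$ and the second on $I$. In both, directed paths have length at most two, and the degrees of the generators have lifts at bounded distance from the line $\R\mu_i$.

\begin{lem} \label{serre}
For fixed $m_I$, the function $f(m_I,m_J)$ is affine in each $m_j$ once all the $m_j$ are large.
\end{lem}
\begin{proof}
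We use a model on which the coordinate ring of a nodal curve acts, as suggested by the mirror symmetry of Lekili and Perutz \cite{LP}. Replace each zigzag $Z(m)$ in $L_j$ by $Z(m+1)$, and add generators $u,v$ with $\delta u=\sigma_1\otimes v$. Add the terms
\[ g\mapsto g(0,1)\,u\quad(g\in P_m),\qquad h\mapsto h(0,1)\,v+h(1,0)\,\sigma_2\otimes u'\quad(h\in P_{m+1}) \]
to $\delta$, where $u'$ belongs to the next zigzag. Cancelling the two unlabeled arrows recovers $Z(m)$ and the arrow $\sigma_{23}$.

Now sum over $m_j$. A homogeneous polynomial $\phi$ with $\phi(1,0)=\phi(0,1)$ acts on the zigzags by multiplication, and on $u$ and $v$ by this common value, raising $m_j$ by $\deg\phi$. The action commutes with $\delta$. The sum is finitely generated over $\F[a+b,ab]$, and also over $\F[a+b,a^2b]$. So the homology of the pairing, summed over $m_J$, is finitely generated over the tensor product of copies of either ring. The denominator of its Hilbert series therefore divides both $\prod_j(1-t_j)(1-t_j^2)$ and $\prod_j(1-t_j)(1-t_j^3)$. Hence it divides $\prod_j(1-t_j)^2$.
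\end{proof}

We need the threshold in Lemma~\ref{serre} to be independent of $m_I$, and this is where we use the spheres. Let $X'=X\boxtimes\bigotimes_{i\in I}L_i(m_i)$. It is a module over the algebras indexed by $J$, graded by $H'=H_1(M)/\langle\mu_i:i\in I\rangle$.

\begin{lem} \label{boundedrank}
The dimension of $H(X')$ in each grading is bounded, independently of $n$.
\end{lem}
\begin{proof}
Deleting the ends of the strings in $L_i$ leaves a substructure that is a sum of zigzags. So $X'$ has a filtration with boundedly many quotients, each obtained by pairing $X$ with zigzags on some set $S\subset I$ and with idempotents elsewhere. These quotients are graded by $H_1(M)$. By Lemma~\ref{split}(2), boundedly many of their non-zero gradings lie over any one element of $H'$. It is therefore enough to bound the homology of such a quotient in each grading by $H_1(M)$ modulo torsion.

Sum over the lengths of the zigzags. This gives a finitely generated free differential module over $\mathcal S=\F[a_i,b_i:i\in S]$, graded by the lengths and by homology. We may extend scalars to the algebraic closure of $\F$. Its homology $W$ has a finite filtration by shifted modules $\mathcal S/\mathfrak p$, with $\mathfrak p$ a graded prime. Put $t_i=b_i/a_i$.

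Consider a circuit with support $S_0\subset S$. Its sphere meets $M$ in a surface with boundary $\sum w_i\lambda_i$, which is a non-zero multiple of the circuit. Specialize the variables indexed by $S_0$ to non-zero values. The resulting complex is filtered by pairings of $X$ with the structures $\delta u=(b_i\sigma_1+a_i\sigma_3)\otimes v$ on $S_0$, and with idempotents elsewhere. Such a pairing is the sutured Floer complex of the manifold filled along $\rho_i$ for $i\in S_0$, with each domain weighted by its multiplicities at $\sigma_1$ and $\sigma_3$. These are twisted coefficients, in which the sphere has weight $t^w=\prod t_i^{w_i}$. The sphere is non-separating, so it splits off a summand $S^1\times S^2$, whose twisted complex is the cone of $1+t^w$. Hence the specialization is acyclic unless $t^w=1$.

A free differential module with an acyclic fiber is acyclic near that point, by Nakayama's lemma. So $t^w=1$ in the fraction field of $\mathcal S/\mathfrak p$ whenever $S_0$ is contained in $S'=\{i:a_i,b_i\notin\mathfrak p\}$. Two monomials of the same grading that are non-zero in $\mathcal S/\mathfrak p$ have ratio $t^z$, where $z$ lies in the lattice
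\[ \Big\{z\in\Z^{S'}:\sum z_i\lambda_i=0\text{ in } H_1(M;\R)\Big\}. \]
The circuits supported in $S'$ span this lattice over $\R$, so the vectors $w$ generate a sublattice of finite index. That index bounds the dimension of $\mathcal S/\mathfrak p$ in every grading.
\end{proof}

\begin{lem} \label{finitespan}
The functions $m_J\mapsto f(m_I,m_J)$ span a finite-dimensional space, when restricted to a fixed region where all the $m_j$ are large.
\end{lem}
\begin{proof}
Replace $X'$ by a graded minimal $A_\infty$--model, and choose a homogeneous basis. Only operations with at most $2|J|$ algebra inputs contribute to its pairing with $L_J=\bigotimes_{j\in J}L_j(m_j)$. Call two basis elements \emph{adjacent} if such an operation connects them. These operations shift the grading by elements of a fixed finite set. So by Lemma~\ref{boundedrank}, each basis element is adjacent to boundedly many others.

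Split $X'\boxtimes L_J$ into the connected components of the graph of its differential. Suppose that $g\otimes\ell$ and $g'\otimes\ell'$ lie in one component. Their degrees agree modulo all the $\mu_i$, so we can choose lifts to $H_1(M)$ with
\[ (\deg g-\deg g')+(\deg\ell-\deg\ell')=0. \]
In real homology, the first bracket is $\sum_{i\in I}t_i\mu_i+O(1)$, and the second is $\sum_{j\in J}t_j\mu_j+O(1)$. The proof of Lemma~\ref{split}(2) used only the splitting of $V$ and the signs and smallness of $D$, so it applies to all large $m_J$. It shows that the first bracket lies in a fixed finite set. By Lemma~\ref{boundedrank}, each component therefore involves a set $U$ of basis elements of $X'$ of bounded size.

The total homology of the components that involve exactly the set $U$ is determined by $m_J$, together with the idempotents and operations on $U$ and the elements adjacent to it. Since $\F$ is finite, there are finitely many possibilities for these data. Each gives one function of $m_J$, and $f(m_I,\cdot)$ is a linear combination of these functions.
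\end{proof}

\begin{proof}[Proof of Proposition~\ref{spheres}]
By Lemma~\ref{finitespan}, finitely many of the functions $f(m_I,\cdot)$ span all of them. So the threshold in Lemma~\ref{serre} can be chosen independently of $m_I$. Take $n$ large and $j\in J$, and vary only the $j$-th slope of $Y_n$. The dimension of $\HF$ is affine along a line of slopes that extends arbitrarily far to both sides of $\mu_j$. At most one of these slopes is the rational longitude, so the seminorm of Theorem~\ref{seminorm} is linear near $\mu_j$. This contradicts Proposition~\ref{criterion}(2).
\end{proof}

\section{Highly Twisted Links} \label{sec:twisted}

\begin{proof}[Proof of Theorem~\ref{twisted}]
Suppose that the theorem fails for some $t$. Then there are links $L_n$ with $\Sigma(L_n)$ barren, whose diagrams have $t$ twist regions with numbers of crossings tending to infinity. We pass to subsequences freely. Collapsing the twist regions gives a fixed prime $4$--valent plane graph $G$, with a rational tangle at each vertex. The following two conditions hold, the second because the diagrams are twist-reduced:
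\begin{enumerate}
\item the slope of the tangle at each vertex converges to that of one of the two smoothings, and is never equal to it;
\item no simple closed curve passes through two distinct vertices, misses their limiting smoothings, and is otherwise disjoint from $G$.
\end{enumerate}

Suppose that two vertices $u$ and $v$ bound a bigon. Draw them side by side, so that they form a tangle sum. If the tangle at $u$ is integral, then its fraction tends to $\infty$, and by (2) the fraction at $v$ tends to $0$. The sum is then a rational tangle with fraction tending to $\infty$, and we merge $u$ and $v$. This preserves (1), (2), and primeness. Repeat until no such merge is possible. If at most two vertices remain, then $\Sigma(L_n)$ has Heegaard genus at most one, and is not barren.

Otherwise, cut along circles that meet the graph in four points and have at least two vertices on each side, as long as possible. At each cut, regard the circle as a new vertex of both pieces. Each final piece is either a triangle with doubled edges or, by Andreev's theorem \cite{Andreev}, the $1$--skeleton of a right-angled ideal polyhedron; compare \cite{BS}. Remove balls around the vertices and take double covers branched along the edges. The first kind of piece gives a pair of pants times a circle, and the second gives a cusped hyperbolic manifold.

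Suppose that there is more than one piece. For large $n$, each piece remains irreducible with incompressible boundary after the tangles are filled in. For hyperbolic pieces, this is Thurston's filling theorem. A Seifert piece is never filled along its fiber. If it is filled twice, then the two vertices bound a bigon, so neither tangle is integral and there are two singular fibers. Hence $\Sigma(L_n)$ is irreducible and toroidal, and is not barren \cite{Colin, HKM:convex}. If the only piece is a doubled triangle, then $\Sigma(L_n)$ is Seifert fibered, and again is not barren \cite{Gompf}.

We are left with one polyhedron. The manifolds $\Sigma(L_n)$ are then long fillings of a fixed hyperbolic manifold $M$, and their slopes converge to the multislope $\rho$ of the limiting smoothings. By Theorem~\ref{long}, it is enough to show that every circuit in $V(\rho)$ is spherical.

The smoothings turn $G$ into disjoint circles, joined by one chord for each vertex. Let $\Gamma$ be the connected graph whose vertices are the circles and whose edges are the chords. The manifold $M(\rho)$ is the double cover of the resulting unlink. Disjoint discs bounded by the circles lift to spheres that generate $H_2(M(\rho))$, and the chords lift to the cores. A core passes from the first sheet to the second at one end of its chord, and returns at the other. So, after rescaling coordinates, $V(\rho)$ is the space of coboundaries on $\Gamma$.

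The support of a circuit is therefore the set of chords joining the two parts of a partition of $\Gamma$ into connected subgraphs. These subgraphs correspond to disjoint connected subsets of the projection sphere, so a simple closed curve separates them. Cap it off to a sphere in $S^3$. This sphere misses the unlink and the balls around all the other chords, and it meets each chord of the support an odd number of times. Either of its lifts shows that the circuit is spherical.
\end{proof}

\end{document}
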